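\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\wide}{\mathbf{Wide}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Wide moments with large twists]{Wide moments of Dirichlet $L$-functions with large twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Nordentoft's wide moments of Dirichlet $L$-functions modulo $q$, twisted by characters of modulus at most $\ell$. For every width $m\geq 3$ we obtain an asymptotic expansion which is uniform for $\ell=o(q^2)$, and we show that this range is best possible. For twists of modulus coprime to $q$ the range extends to $\ell\leq q^{8/3-\eps}$ (to $\ell\leq q^{12/5-\eps}$ if $m=3$). We also prove weak simultaneous non-vanishing for a positive proportion of the family, in a range containing $\ell\leq q^{2-\eps}$.
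\end{abstract}
\maketitle

\section{Introduction}
Few mean values of $L$-functions are understood as well as the second moment of $L(\chi,1/2)$ over the Dirichlet characters modulo $q$, for which Heath-Brown \cite{HB81} found a complete asymptotic expansion. Nordentoft \cite{No} extended this expansion to \emph{wide moments}. These are averages of
$$L(\psi_1\chi_1,1/2)\cdots L(\psi_m\chi_m,1/2)$$
over the tuples of characters $\chi_i$ modulo $q$ with a prescribed product, the twists $\psi_i$ being fixed. In this paper we determine how large the twists may be, in terms of $q$, before the asymptotic formula breaks down.

We also treat the corresponding non-vanishing problem. For a single untwisted $L$-function a positive proportion of the central values is known to be non-zero, see for instance \cite{IS,KMN2,DP}. For products of two or three $L$-functions depending on one character we refer to \cite{Za,BZ,FKMS}. The lower bounds of \cite{No} for wide families miss a positive proportion by a power of $q$ in general, and by a power of $\log q$ when there are no twists. We remove both losses while allowing much larger twists.

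\subsection{Wide moments and twisted Hurwitz zeta functions}
Let $q\geq 2$, let $X_q$ be the group of Dirichlet characters modulo $q$, and put $U_q=\{1\leq b\leq q:(b,q)=1\}$. Following \cite{No}, we write
$$\wide(q,m;\chi)=\{(\chi_1,\dots,\chi_m)\in X_q^m:\chi_1\cdots\chi_m=\chi\},$$
and $\wide^*(q,m;\chi)$ for the subset on which all $\chi_i$ are primitive. Given $\chi\in X_q$ and characters $\psi_i$ modulo $\ell_i$, we put $\ell^*=\max_i\ell_i$ and
\begin{equation}\label{eq:M}
\M=\frac{1}{\varphi(q)^{m-1}}\sum_{(\chi_i)_i\in\wide(q,m;\chi)}\ \prod_{i=1}^m L(\psi_i\chi_i,1/2).
\end{equation}
Characters are multiplied as functions on $\Z$, so $\psi_i\chi_i$ may be imprimitive.

For $F:U_q\to\CC$ let $\widetilde F(\chi)=\sum_{b\in U_q}\chi(b)F(b)$. The starting point of \cite{No}, and ours, is the orthogonality relation
\begin{equation}\label{eq:fourier}
\frac{1}{\varphi(q)^{m-1}}\sum_{(\chi_i)_i\in\wide(q,m;\chi)}\ \prod_{i=1}^m\widetilde F_i(\chi_i)=\sum_{b\in U_q}\chi(b)\prod_{i=1}^mF_i(b).
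\end{equation}
For a Dirichlet character $\psi$, an integer $n$ and $0\leq x\leq1$, define by analytic continuation the twisted Hurwitz zeta value
$$H_\psi(n,x)=\sum_{k\geq1}\frac{\psi(n+kq)}{(k+x)^{s}}\bigg|_{s=1/2}.$$
Then $L(\psi\chi,1/2)=\widetilde F_\psi(\chi)$ for all $\chi\in X_q$, where
\begin{equation}\label{eq:F}
F_\psi(b)=\psi(b)b^{-1/2}+E_\psi(b),\qquad E_\psi(b)=q^{-1/2}H_\psi(b,b/q).
\end{equation}

\subsection{Statement of results}
The expansion of \cite[Theorem 1.1]{No} is for trivial $\chi$, with implied constants depending on the twists. The uniform result of that paper, \cite[Corollary 4.1]{No}, gives the main term for prime $q$ and $m\geq3$ when
\begin{equation}\label{eq:oldrange}
\ell^*\leq q^{2-4/m-\eps}.
\end{equation}
For $m=3$ this means $\ell^*\leq q^{2/3-\eps}$.

Let $\gamma_k(n)$ be the coefficient of $z^k$ in the Taylor expansion at $z=0$ of
$\prod_{i=1}^m\big(\psi_i(n)+zH_{\psi_i}(n,z^2)\big)$. It depends on $n$ and $q$ only modulo $\lcm(\ell_1,\dots,\ell_m)$. Put
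$$C_k=\sum_{n\geq1}\frac{\chi(n)\gamma_k(n)}{n^{(m-k)/2}},\qquad 0\leq k\leq m-3.$$
In particular $C_0=L(\chi\psi_1\cdots\psi_m,m/2)$.

\begin{thm}\label{thm:main}
Let $m\geq3$ and $1\leq K\leq m-2$. Let $q\geq2$ be any integer, let $\chi\in X_q$, and let $\psi_1,\dots,\psi_m$ be any Dirichlet characters with $\delta:=(\ell^*)^{1/4}q^{-1/2}\leq1$. Then
\begin{equation}\label{eq:main}
\M=L(\chi\psi_1\cdots\psi_m,m/2)+\sum_{k=1}^{K-1}C_kq^{-k/2}+R_K,\qquad
R_K\ll_m\begin{cases}\delta^K,&K\leq m-3,\\ \delta^K\log(2/\delta),&K=m-2.\end{cases}
\end{equation}
Conversely, for every integer $u\geq1$ there are infinitely many $q$ for which some $\chi,\psi_1,\dots,\psi_m$ satisfy $\delta=u^{-1/2}$ and $|R_K|\geq(\delta/2)^K$.

In particular, for every $m\geq3$ the relation $\M=L(\chi\psi_1\cdots\psi_m,m/2)+o(1)$ holds uniformly for $\ell^*=o(q^2)$, and there is no $c>0$ for which it holds uniformly for $\ell^*\leq cq^2$.
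\end{thm}

\begin{remark}
The theorem covers the terms larger than the logarithmic term $q^{1-m/2}\log q$ of \cite[Theorem 1.1]{No}. We have nothing to add about the later terms, or about $m=2$.
\end{remark}

In the examples showing optimality, the $\ell_i$ have a large factor in common with $q$. If this is excluded, we can go well past $q^2$.

\begin{thm}\label{thm:coprime}
Let $\eps>0$. Suppose that $(\ell_1\cdots\ell_m,q)=1$ and $\kappa:=(\ell^*)^{3/16+\eps}q^{-1/2}\leq1$. If $m\geq4$, then \eqref{eq:main} holds with $\kappa$ in place of $\delta$, the implied constant depending on $m$ and $\eps$. If $m=3$, then
$$\M=L(\chi\psi_1\psi_2\psi_3,3/2)+O_\eps\big(\kappa\log(2/\kappa)+(\ell^*)^{5/8+\eps}q^{-3/2}\big).$$
Thus the asymptotic formula holds for $\ell^*\leq q^{\vartheta_m-\eta}$ and any fixed $\eta>0$, where $\vartheta_3=12/5$ and $\vartheta_m=8/3$ for $m\geq4$.
\end{thm}

\begin{remark}
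For coprime moduli one expects every exponent $\vartheta$ to be admissible, and we do not prove this. The exponent $8/3$ marks a real difficulty. If $m$ is even, $\chi$ is trivial, and the twists are alternately $\psi$ and $\overline\psi$, then $\M=\sum_b|F_\psi(b)|^m$. So $\M\ll1$ for $\ell^*=q^\vartheta$ implies $H_\psi(b,b/q)\ll(\ell^*)^{1/(2\vartheta)}$. For $\vartheta>8/3$ this would beat Burgess's exponent $3/16$ for these shifted character sums.
\end{remark}

We turn to \emph{weak simultaneous non-vanishing}. Put
$$\mathcal N=\#\{(\chi_i)_i\in\wide(q,m;\chi):L(\psi_1\chi_1,1/2)\cdots L(\psi_m\chi_m,1/2)\neq0\},$$
and let $\mathcal N^*$ be the same count in $\wide^*(q,m;\chi)$. For prime $q$, \cite[Theorem 1.4]{No} gives $\mathcal N^*\gg q^{5m/6-1-\eps}(\ell^*)^{-m/6}$ in the range \eqref{eq:oldrange}. If moreover $\chi$ and the twists are trivial and $m=o(q^{1/2}\log q)$, then \cite[Theorem 1.5]{No} gives $\mathcal N^*\gg q^{m-1}(\log q)^{-m}$, using work of Bettin \cite{Be}.

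\begin{thm}\label{thm:positive}
For $0<\eta<1$ there are $c>0$ and $q_0$, depending only on $\eta$, with the following property. For all $q\geq q_0$, all $m\geq3$, all $\chi\in X_q$ and all characters $\psi_i$ modulo $\ell_i$ with $\lcm(q,\ell_i)\leq q^{3-\eta}$, we have
$$\mathcal N\geq c^m\varphi(q)^{m-1}.$$
If $q$ is prime, the same bound holds for $\mathcal N^*$.
\end{thm}

The hypothesis holds whenever $\ell^*\leq q^{2-\eta}$. Taking $m=3$ and looking at one coordinate, we get the following.

\begin{cor}
Let $\eta>0$, let $\psi$ be a character of sufficiently large modulus $Q$, and let $q\mid Q$ with $q\geq Q^{1/3+\eta}$. Then $L(\psi\chi,1/2)\neq0$ for $\gg_\eta\varphi(q)$ characters $\chi$ modulo $q$.
\end{cor}

The closest earlier result known to us is due to Khan--Mili\'cevi\'c--Ngo \cite{KMN1}. For $Q$ a power of a fixed prime, they obtain a positive proportion in thin Galois orbits of size exceeding roughly $Q^{1/2}$. The asymptotic formula of Garcia--Young \cite{GY} for the second moment along a coset requires $q\geq Q^{2/5+\eps}$, together with conditions on the factorization of $Q$.

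In the longer range of Theorem \ref{thm:coprime} we obtain non-vanishing, though not a positive proportion.

\begin{thm}\label{thm:long}
Let $m\geq3$ and $\eta,\eps>0$. If $q$ is large enough, $(\ell_1\cdots\ell_m,q)=1$ and $\ell^*\leq q^{\vartheta_m-\eta}$, then for every $\chi\in X_q$
$$\mathcal N\gg_{m,\eta,\eps}q^{m-1-\eps}\big(1+(\ell^*)^{1/2}/q\big)^{-m(m-1)/(m-2)}.$$
If $q$ is prime, the same bound holds for $\mathcal N^*$.
\end{thm}

The uniform result of \cite{No} rests on a pointwise bound for $E_\psi$. We use its second, third and fourth moments as well. The second moment is treated by Heath-Brown's $q$-analogue of van der Corput's method \cite{HB78}, whose relation to cosets is explained in \cite{GY,Yo}. The fourth moment comes from Shao's mean value form \cite{Sh} of Burgess's inequality.

For Theorem \ref{thm:positive} we mollify with Selberg's sieve weights, written in terms of Ramanujan sums. Two observations account for the range. First, by Young's convolution inequality an upper bound for the mollified second moment of each single $L$-function is enough. Second, for an upper bound we may cut the Dirichlet series into boundedly many pieces. This removes the terms with two variables of very different sizes, which an asymptotic formula has to deal with.

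Throughout, $e(x)=e^{2\pi ix}$, $\widehat w(\xi)=\int_\R w(x)e(-x\xi)\,dx$, $\sigma_0$ is the divisor function, and $c_a(n)$ is the Ramanujan sum modulo $a$. The norms $\|\cdot\|_m$ are taken for the counting measure on $U_q$. In proofs, $\eps>0$ is arbitrarily small, it may change from line to line, and implied constants may depend on it.

\section{Analytic properties of twisted Hurwitz zeta functions}
Termwise differentiation shows that, for every character $\psi$,
\begin{equation}\label{eq:deriv}
\partial_x^\nu H_\psi(n,x)\ll_\nu1,\qquad\nu\geq1.
\end{equation}
The difficulty lies in $H_\psi$ itself. Let $\|H_\psi\|$ be the supremum of $|H_\psi(n,x)|$ over $(n,q)=1$ and $0\leq x\leq 1$.

\subsection{Reduced characters}
We call a character $\psi$ modulo $\ell$ \emph{reduced} if it is primitive and $v_p(\ell)>v_p(q)$ for all $p\mid\ell$. This includes the trivial character modulo $1$, for which $\|H_\psi\|\ll1$. For a reduced character we always write
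$$d=(\ell,q),\qquad r=\ell/d,\qquad t=(d,r).$$
Then $(q/d,\ell)=1$, the numbers $r$ and $\ell$ have the same prime factors, $t\mid q$ and $t^2\mid\ell$.

The primitive character inducing an arbitrary $\psi$ factors as $\psi'\omega$, where the two factors have coprime moduli, $\psi'$ is reduced, and the modulus of $\omega$ divides $q$. We call $\psi'$ the \emph{reduced part} of $\psi$.

\begin{lemma}\label{lem:reduce}
If $\psi$ modulo $\ell$ has reduced part $\psi'$ modulo $\ell'$, then for $m\geq2$
$$\|H_\psi\|\leq\sigma_0(\ell/\ell')(1+\|H_{\psi'}\|),\qquad\|E_\psi\|_m\leq\sigma_0(\ell/\ell')\big(q^{1/m-1/2}+\|E_{\psi'}\|_m\big).$$
\end{lemma}
\begin{proof}
Let $P$ be the product of the primes dividing $\ell$ but not $q\ell'$, so that $P\mid\ell/\ell'$. For $(n,q)=1$ we have $\psi(n+kq)=\omega(n)\psi'(n+kq)\sum_{g\mid(P,n+kq)}\mu(g)$. Given $g\mid P$, choose $0\leq k_0<g$ with $g\mid n+k_0q$, and put $n_g=(n+k_0q)/g$ and $x_g=(k_0+x)/g\in[0,1]$. Writing $k=k_0+gk'$ and separating the possible term $k'=0$, we get
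$$|H_\psi(n,x)|\leq\sum_{g\mid P}\big(1+|H_{\psi'}(n_g,x_g)|\big).$$
If $n\in U_q$ and $x=n/q$, then $x_g=n_g/q$, and $n\mapsto n_g$ permutes $U_q$. Both claims follow.
\end{proof}

\subsection{Pointwise bounds}
Let $\psi$ be reduced modulo $\ell$. With the mollifier in mind, we multiply $\psi$ by a Ramanujan sum. We call $a\geq1$ \emph{admissible} if $a$ is squarefree, $(a,\ell)=1$ and $\ell a\nmid q$. The last condition is automatic if $\ell>1$. For admissible $a$ put
$$a'=a/(a,q),\qquad s_a=ra'=\ell a/(\ell a,q)>1.$$

\begin{lemma}\label{lem:fourier}
There is an integer $A$, depending only on $\psi$ and $q$, such that for admissible $a$ and $(n,q)=1$ we can write
$$\psi(n+kq)c_a(n+kq)=\sum_{j\bmod s_a}\beta(j)e(jk/s_a),\qquad k\in\Z,$$
where $|\beta(j)|\leq(t/r)^{1/2}$ and $\beta$ is supported on the non-empty set
$$J(n,a')=\{j\in\Z:(j,ra')=1,\ jn\equiv Aa'\bmod t\}.$$
\end{lemma}
\begin{proof}
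We first expand $\psi(n+kq)$ alone. By primitivity,
$$\psi(n+kq)=\frac1{\tau(\overline\psi)}\sum_{y\bmod\ell}\overline\psi(y)e\Big(\frac{yn}\ell\Big)e\Big(\frac{y(q/d)k}r\Big),$$
where the Gauss sum $\tau(\overline\psi)$ has modulus $\ell^{1/2}$. So only frequencies $j/r$ with $(j,r)=1$ occur, and their coefficients are at most $d\ell^{-1/2}=(d/r)^{1/2}$ in modulus. They are also at most $1$. If $\ell$ is a prime power, the smaller of these two bounds is $(t/r)^{1/2}$. The same bound follows for all $\ell$, since the coefficients factor by the Chinese remainder theorem.

Put $M=qr/t$. As $\ell$ divides $M^2$ and $tM$, the map $z\mapsto\psi(1+zM)$ is an additive character $e(Az/t)$. Since $t\mid q$, it follows that $\psi(n+kq+M)=\psi(n+kq)e(A\overline n/t)$. Thus the shift $k\mapsto k+r/t$ multiplies our function by $e(A\overline n/t)$, and only $j\equiv A\overline n\bmod t$ occur. Taking $n=1$, where the function is not identically zero, shows that $(A,t)=1$. Hence $J(n,a')$ is non-empty.

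Finally $c_a(n+kq)=\pm c_{a'}(n+kq)$ is a sum of the functions $e(yk/a')$, with $y$ running over the reduced residues modulo $a'$ and with coefficients of modulus $1$. Since $(a',r)=1$, multiplying the two expansions gives the lemma.
\end{proof}

Let $j(n,a')$ be an element of $J(n,a')$ of least absolute value. It is non-zero, because $s_a>1$. Fix a smooth $V\geq0$ supported in $[1/2,2]$ with $\sum_{i\in\Z}V(y/2^i)=1$ for $y>0$. From now on $N$ runs over $2,4,8,\dots$. For $(n,q)=1$ and $0\leq x\leq1$ put
$$H_{a,N}(n,x)=\sum_{k\geq1}\frac{\psi(n+kq)c_a(n+kq)}{(k+x)^{1/2}}V\Big(\frac{k+x}N\Big).$$

\begin{lemma}\label{lem:poisson}
For admissible $a$ we have $H_{a,N}(n,x)\ll s_a^2N^{-3/2}$ and
$$\sum_N|H_{a,N}(n,x)|\ll ar^{1/4}+\Big(\frac{ta'}{|j(n,a')|}\Big)^{1/2}.$$
\end{lemma}
\begin{proof}
Lemma \ref{lem:fourier} and Poisson summation give
$$H_{a,N}(n,x)\ll\Big(\frac{tN}r\Big)^{1/2}\sum_{j\in J(n,a')}\Big(1+\frac{N|j|}{s_a}\Big)^{-2},$$
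which implies the first bound. The term $j=j(n,a')$, summed over $N$, is $\ll(ta'/|j(n,a')|)^{1/2}$. The remaining $j$ lie in one class modulo $t$ and satisfy $|j|\geq t/2$. So they contribute $\ll(tN/r)^{1/2}s_a/(tN)\leq a(r/N)^{1/2}$. We use this for $N>r^{1/2}$, and the trivial bound $H_{a,N}\ll aN^{1/2}$ for $N\leq r^{1/2}$.
\end{proof}

If $\ell>1$, then $a=1$ is admissible and $k\mapsto\psi(n+kq)$ has mean zero. The series defining $H_\psi$ therefore converges at $s=1/2$, and the first bound of Lemma \ref{lem:poisson} gives
\begin{equation}\label{eq:dyadic}
H_\psi(n,x)=\sum_{N\leq\ell^2}H_{1,N}(n,x)+O(1).
\end{equation}

\begin{prop}\label{prop:pointwise}
For every character $\psi$ modulo $\ell$ we have $\|H_\psi\|\ll\ell^{1/4}$, and $\|H_\psi\|\ll_\eps\ell^{3/16+\eps}$ if $(\ell,q)=1$. If $\psi$ is reduced, $\ell>1$ and $(n,q)=1$, then
\begin{equation}\label{eq:refined}
H_\psi(n,x)\ll_\eps\ell^{11/48+\eps}+\big(t/|j(n,1)|\big)^{1/2}.
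\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{lem:reduce} we may assume that $\psi$ is reduced and $\ell>1$. By \eqref{eq:dyadic} and Lemma \ref{lem:poisson},
\begin{equation}\label{eq:PV}
H_\psi(n,x)\ll(\ell/d)^{1/4}+\big(t/|j(n,1)|\big)^{1/2}\ll\ell^{1/4}.
\end{equation}
Burgess's inequality \cite{Bu} states that a non-principal character to any modulus $\ell$ has sum $\ll Y^{1/2}\ell^{3/16+\eps}$ over any interval of length $Y\geq 1$. With $u=q/d$ we have $\psi(n+kq)=\psi(u)\psi(n\overline u+kd)$. We detect the progression $n\overline u\bmod d$ by characters $\xi$ modulo $d$. Each $\psi\xi$ is a non-principal character modulo $\ell$, so
$\sum_{k\leq h}\psi(n+kq)\ll(hd)^{1/2}\ell^{3/16+\eps}$. Partial summation in \eqref{eq:dyadic} now gives
\begin{equation}\label{eq:burgess}
H_\psi(n,x)\ll d^{1/2}\ell^{3/16+\eps}.
\end{equation}
For $d=1$ this is the second claim. The third follows from \eqref{eq:PV}, \eqref{eq:burgess} and
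\[\min\big((\ell/d)^{1/4},d^{1/2}\ell^{3/16}\big)\leq(\ell/d)^{1/6}\big(d^{1/2}\ell^{3/16}\big)^{1/3}=\ell^{11/48}.\qedhere\]
\end{proof}

\subsection{Complete sums}
For $\psi$ primitive modulo $\ell$ put
$$S(u,v)=\sum_{x\bmod\ell}\psi(x+u)\overline\psi(x)e(vx/\ell).$$
The next two lemmas are a variant of \cite[Lemma 9]{HB78}. We include proofs, since we need even moduli and an additional unit in the second argument.

\begin{lemma}\label{lem:complete}
There is an integer $B$ coprime to $\ell$ such that, for all $u,v\in\Z$ and with $g=(u,v,\ell)$,
$$S(u,v)\ll_\eps\ell^\eps(\ell g)^{1/2}\min\big((uv+4B,\ell),(\ell/g)^{1/3}\big).$$
\end{lemma}
\begin{proof}
The sum factors over $p^n\,\|\,\ell$, with $v$ multiplied in each factor by a fixed unit, which can be absorbed in $B$. So it suffices to treat $\ell=p^n$, with an absolute constant in place of $\ell^\eps$.

If $n=1$, take $B=1$. If $n\geq2$, there is $B$ with $\psi(1+y)=e(By/p^n)$ whenever $p^{\lceil n/2\rceil}\mid y$, and $p\nmid B$ by primitivity. For $p\geq5$ we choose $B$ so that Postnikov's formula $\psi(1+y)=e(B\log_p(1+y)/p^n)$ holds for all $y\in p\Z_p$, see \cite[Lemma 2.14]{GY}.

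If $p^n\mid u$, then $|S(u,v)|=|c_\ell(v)|\leq g$ and we are done. Otherwise write $u=p^ju_0$ with $p\nmid u_0$, and put $\rho=n-j\geq1$. The function $\Phi(x)=\psi(x+u)\overline\psi(x)$ equals $\psi(1+u\overline x)$ on units, so it has period $p^\rho$. Hence $S(u,v)=0$ unless $v=p^jv_0$ with $v_0\in\Z$. In that case $g=p^j$ and $S(u,v)=p^jT$, where $T=\sum_{x\bmod p^\rho}\Phi(x)e(v_0x/p^\rho)$. We have to show that
\begin{equation}\label{eq:T}
T\ll p^{\rho/2}\min\big((uv+4B,p^n),p^{\rho/3}\big).
\end{equation}
For $\rho=1$ we have $|T|\leq2p^{1/2}$. This is Weil's bound, for mixed character sums if $n=1$ and for Kloosterman sums if $n\geq2$.

Let $\rho\geq2$ and $h=\lfloor\rho/2\rfloor$. For $p\nmid x(x+u)$ and $x'=x+p^{\rho-h}z$ we have
$$\frac{\Phi(x')}{\Phi(x)}=\psi\Big(1-\frac{p^{n-h}u_0z}{x'(x+u)}\Big)=e\Big(-\frac{Bu_0z\,\overline{x(x+u)}}{p^h}\Big).$$
Averaging over $z$ modulo $p^h$, we may restrict $T$ to those $x$ with $v_0x(x+u)\equiv Bu_0\bmod p^h$. This forces $p\nmid v_0$ and
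$$\big(v_0(2x+u)\big)^2\equiv u_0v_0(uv+4B)\bmod p^h.$$
If $p^\nu=(uv+4B,p^h)$, there are $O(p^{\lfloor\nu/2\rfloor})$ such classes $x$ modulo $p^h$. Hence $T\ll p^{\lceil\rho/2\rceil+\lfloor\nu/2\rfloor}$. This gives \eqref{eq:T} if $\rho$ is even or $p\leq3$. It also does so if $\rho$ is odd and $\nu\geq1$, since then $(1+\nu)/2\leq\min(\nu,\rho/3)$.

There remains the case $\rho=2h+1$, $p\geq5$, $\nu=0$. Here there are at most two classes, and $p\nmid2x+u$ on each. Parametrize a class as $x+y$, with $y=p^hz$ and $z$ modulo $p^{h+1}$. We have
$$\log_p\Big(1+\frac y{x+u}\Big)-\log_p\Big(1+\frac yx\Big)\equiv-\frac{uy}{x(x+u)}+\frac{u(2x+u)y^2}{2x^2(x+u)^2}\bmod p^n,$$
because the term of degree $k\geq3$ has valuation at least $j+kh-v_p(k)\geq n$. So the summand of $T$ is a constant of modulus $1$ times $e((b_1z+b_2z^2)/p)$, with integers $b_1,b_2$ and $p\nmid b_2$. The class thus contributes a term of modulus $p^{h+1/2}=p^{\rho/2}$.
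\end{proof}

\begin{lemma}\label{lem:average}
Let $\psi$ be reduced modulo $\ell$ and let $(z,\ell)=1$. Then for $X>0$
$$\sum_{\substack{h,k\in\Z\\0<|hk|\leq X}}|S(hq,kz)|\ll_\eps(\ell X)^\eps\big(Xr^{1/2}+X^{1/6}\ell^{5/6}\big).$$
\end{lemma}
\begin{proof}
The function $\psi(x+hq)\overline\psi(x)$ has period $r$, so only terms with $d\mid k$ contribute. We sort these by the divisors $g=(hq,k,\ell)$ and $f=(hkqz+4B,\ell)$ of $\ell$, noting that $d\leq g\leq X$. The integer $n=hk/g$ satisfies $0<|n|\leq X/g$ and $gqzn\equiv-4B\bmod f$. Since $(B,\ell)=1$, this congruence is soluble only if $(gqz,f)\mid4$, and it then determines $n$ to a modulus at least $f/4$. So there are $\ll X^\eps(X/(gf)+1)$ pairs $(h,k)$ with given $g$ and $f$. By Lemma \ref{lem:complete} they contribute
$$\ll(\ell X)^\eps\big(X(\ell/g)^{1/2}+\ell^{5/6}g^{1/6}\big),$$
which suffices.
\end{proof}

\section{Moments of twisted Hurwitz zeta functions}
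\subsection{The second moment}
The case $D=1$ of the following estimate is close to \cite[Theorem 1.3]{GY}. For the application to non-vanishing it is essential that the first term carries no factor $\ell^\eps$.

\begin{prop}\label{prop:second}
Let $\psi$ be reduced modulo $\ell$, and let $D\geq1$ and $N_0\geq2$. Let $y_a\in[-1,1]$ be supported on admissible $a\leq D$, and let $\mathcal I$ be a set of powers of $2$ in $[N_0,N_0D]$. Then
$$\frac1q\sum_{b\in U_q}\Big|\sum_ay_a\sum_{N\in\mathcal I}H_{a,N}(b,b/q)\Big|^2\ll_\eps\log(2\ell D)\frac{\varphi(\ell)}\ell\sum_ay_a^2\varphi(a)+D^7\ell^\eps\Big(\frac{r^{1/2}}q+q^{-1/6}\Big).$$
\end{prop}
\begin{proof}
Since $c_a(n)=\sum_{g\mid(a,n)}g\mu(a/g)$, we can write
\begin{equation}\label{eq:lambda}
\alpha(n):=\psi(n)\sum_ay_ac_a(n)=\psi(n)\sum_{g\mid n}\lambda_g,
\end{equation}
where $\lambda_g$ is supported on $g\leq D$ coprime to $\ell$, and $\sum_g|\lambda_g|\leq D^2$. Put $w(x)=x^{-1/2}\sum_{N\in\mathcal I}V(x/(qN))$ and $W_h(x)=w(x+hq)w(x)$. Dropping the condition $(b,q)=1$, we bound the left-hand side by
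$$\sum_{b\bmod q}\Big|\sum_{n\equiv b\bmod q}\alpha(n)w(n)\Big|^2=\sum_{h\in\Z}\sum_n\alpha(n+hq)\overline{\alpha(n)}W_h(n).$$
Here $W_h=0$ unless $|h|\leq2N_0D$. Integration by parts, applied in the second case to each $N$ separately, gives
\begin{equation}\label{eq:what}
\widehat W_h(\xi)\ll D(1+qN_0|\xi|)^{-4},\qquad\widehat w(\xi)\ll|\xi|^{-1/2}(1+q|\xi|)^{-1}.
\end{equation}

Insert \eqref{eq:lambda}. The conditions $g_1\mid n+hq$ and $g_2\mid n$ are either incompatible or define one class modulo $g=\lcm(g_1,g_2)$. We apply Poisson summation in $n$ modulo $\ell g$. For given $g_1,g_2$, the non-zero frequencies contribute at most
$$\frac{|\lambda_{g_1}\lambda_{g_2}|}{\ell g}\sum_{|h|\leq2N_0D}\sum_{k\neq0}|S(hq,k\overline g)|\,\Big|\widehat W_h\Big(\frac k{\ell g}\Big)\Big|.$$
As $|S(0,k\overline g)|\leq(k,\ell)$, the terms with $h=0$ give $\ll|\lambda_{g_1}\lambda_{g_2}|D\sigma_0(\ell)/q$. For $h\neq0$ we use \eqref{eq:what} and apply Lemma \ref{lem:average} to the ranges $|k|\leq2^i\ell g/(qN_0)$, $i\geq0$, with $X=2^{i+1}D\ell g/q$. This gives
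$$\ll|\lambda_{g_1}\lambda_{g_2}|D^2(\ell D)^\eps\big(r^{1/2}q^{-1}+q^{-1/6}\big).$$
Summing over $g_1,g_2$ produces the second term in the proposition.

The zero frequencies add up to $Z=\sum_hR(hq)\int W_h$, where $R(u)$ is the mean value of the periodic function $\alpha(n+u)\overline{\alpha(n)}$. Now $\psi(n)c_a(n)$ is a combination of the $e(n\theta)$ with $\theta\bmod1$ of exact denominator $\ell a$, and all its coefficients have modulus $\ell^{-1/2}$. Hence $R(u)=\ell^{-1}\sum_ay_a^2\sum_\theta e(u\theta)$. As $\theta$ runs over these fractions, $q\theta$ runs $\varphi(\ell a)/\varphi(s_a)$ times over the fractions modulo $1$ of exact denominator $s_a$. Poisson summation in $h$ therefore gives
$$Z=\sum_a\frac{y_a^2\varphi(\ell a)}{\ell\varphi(s_a)}\cdot\frac1q\sum_{(j,s_a)=1}\Big|\widehat w\Big(\frac j{qs_a}\Big)\Big|^2.$$
The term $j=0$ is absent, since $s=s_a>1$. By \eqref{eq:what} and Mertens' theorem,
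$$\frac1q\sum_{(j,s)=1}\Big|\widehat w\Big(\frac j{qs}\Big)\Big|^2\ll\sum_{\substack{j\geq1\\(j,s)=1}}\frac s{j(1+j/s)^2}\ll s\prod_{\substack{p\leq s\\p\nmid s}}\Big(1-\frac1p\Big)^{-1}+\varphi(s)\ll\varphi(s)\log2s.$$
As $s_a\leq\ell D$, this gives the first term.
\end{proof}

\subsection{The third and fourth moments}
We need the following cases of a theorem of Shao \cite[Theorem 1.1]{Sh}. The first is due to Heath-Brown \cite{HB12}. Let $\psi$ be primitive modulo $\ell>1$ and let $Y\leq\ell$ be a positive integer. Put $T(x)=\max_{h\leq Y}|\sum_{1\leq k\leq h}\psi(x+k)|$. If $0\leq x_1<\dots<x_J<\ell$ are integers with $x_{i+1}-x_i\geq Y$, then
\begin{equation}\label{eq:shao}
\sum_iT(x_i)^2\ll_\eps\ell^{1+\eps},\qquad\text{and}\qquad\sum_iT(x_i)^4\ll_\eps\ell^{3/4+\eps}Y^2\quad\text{if }Y\geq\ell^{1/4}.
\end{equation}

\begin{thm}\label{thm:moments}
Let $\psi$ be any character modulo $\ell$.
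\begin{enumerate}
\item We have $\|E_\psi\|_2^2\ll_\eps\ell^\eps(1+\ell^{1/2}/q)$.
\item If $\ell\leq q^2$, then $\|E_\psi\|_3^3\ll\ell^{1/4}q^{-1/2}$.
\item If $(\ell,q)=1$, then
$$\|E_\psi\|_3^3\ll_\eps\ell^\eps\big(\ell^{3/16}q^{-1/2}+\ell^{5/8}q^{-3/2}\big),\qquad\|E_\psi\|_4^4\ll_\eps\ell^\eps\big(\ell^{3/8}q^{-1}+\ell^{3/4}q^{-2}\big).$$
\end{enumerate}
\end{thm}
\begin{proof}
The claims are clear for $\ell=1$. By Lemma \ref{lem:reduce} and the divisor bound, we may therefore assume that $\psi$ is reduced and $\ell>1$. Put $E_N(b)=q^{-1/2}H_{1,N}(b,b/q)$. By \eqref{eq:dyadic}, it suffices to prove (1) and (3) for each $E_N$. Thus (1) follows from Proposition \ref{prop:second} with $D=1$ and $y_1=1$.

(2): We split the $b\in U_q$ according to which term of \eqref{eq:refined} is larger, and obtain
$$\|E_\psi\|_3^3\ll q^{-1/2}\ell^{11/48+\eps}\|E_\psi\|_2^2+\Big(\frac tq\Big)^{3/2}\sum_{b\in U_q}|j(b,1)|^{-3/2}.$$
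The first term is acceptable by (1), since $11/48<1/4$. The value of $j(b,1)$ determines $b$ modulo $t$, so the last sum is $\ll q/t$. The second term is therefore $\ll(t/q)^{1/2}\leq\ell^{1/4}q^{-1/2}$.

(3): The trivial bound and Burgess's inequality give
\begin{equation}\label{eq:ENsup}
\|E_N\|_\infty\ll q^{-1/2}\min\big(N^{1/2},\ell^{3/16+\eps}\big).
\end{equation}
Take $Y=\min(2N,\ell)$, and let $x_b\in[0,\ell)$ be the residue of $b\overline q$ modulo $\ell$. By partial summation, $E_N(b)\ll(qN)^{-1/2}T(x_b)$.

If $x$ runs over $Y$ consecutive integers and $1\leq b\leq q$, then $b-qx$ runs once over $qY$ consecutive integers. Hence at most $M=\lfloor1+qY/\ell\rfloor$ of the $x_b$, counted with multiplicity, lie among any $Y$ consecutive integers. Ordering the $x_b$ and taking every $M$-th one, we split them into $M$ families to which \eqref{eq:shao} applies. Consequently
\begin{equation}\label{eq:EN}
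\|E_N\|_2^2\ll\ell^\eps\Big(1+\frac\ell{qN}\Big),\qquad\text{and}\qquad\|E_N\|_4^4\ll\Big(1+\frac{qN}\ell\Big)\frac{\ell^{3/4+\eps}}{q^2}\quad\text{if }N\geq\ell^{1/4}.
\end{equation}
If $\ell\leq q^2$ or $N\geq\ell/q$, then $\|E_N\|_2\ll\ell^\eps$ by (1) or \eqref{eq:EN}, and both claims follow from \eqref{eq:ENsup}. In the remaining case $\|E_N\|_2^2\ll\ell^{1/2+\eps}q^{-1}$. Moreover $\|E_N\|_4^4\ll\ell^{3/4+\eps}q^{-2}$, by \eqref{eq:EN} if $N\geq\ell^{1/4}$, and by \eqref{eq:ENsup} and the second moment otherwise. Finally $\|E_N\|_3^3\leq\|E_N\|_2\|E_N\|_4^2\ll\ell^{5/8+\eps}q^{-3/2}$.
\end{proof}

\subsection{Mollified moments}
Let $\mathbf 1:U_q\to\{0,1\}$ be the indicator function of $b=1$.

\begin{prop}\label{prop:mollified}
Let $0<\eta<1$, let $q$ be large in terms of $\eta$, and let $\psi$ be reduced with $r\leq q^{2-\eta}$. Then there is $F:U_q\to\CC$ such that
\begin{enumerate}
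\item $\widetilde F(\chi)=0$ whenever $L(\psi\chi,1/2)=0$;
\item $\|F\|_2\ll_\eta1$;
\item $\|F-\mathbf 1\|_\infty\ll_\eta(\log\log q)^2/\log q$.
\end{enumerate}
\end{prop}
\begin{proof}
Implied constants may depend on $\eta$. Note that $\ell\leq q^3$. Put
$$D=q^{\eta/100},\qquad G=\sum_{\substack{a\leq D\\(a,\ell)=1}}\frac{\mu^2(a)}{\varphi(a)}.$$
Then
\begin{equation}\label{eq:G}
G\geq\frac{\varphi(\ell)}\ell\sum_{a\leq D}\frac{\mu^2(a)}{\varphi(a)}\geq\frac{\varphi(\ell)}\ell\log D\gg\frac{\log q}{\log\log q}.
\end{equation}
We take $y_a=\mu(a)/(G\varphi(a))$ for admissible $a\leq D$, and define $\alpha(n)$ and $\lambda_g$ by \eqref{eq:lambda}. Thus
$$\alpha(n)=\frac{\psi(n)}G\sum_{a\leq D\text{ admissible}}Y_a(n),\qquad Y_a=\prod_{p\mid a}Y_p,\qquad Y_p(n)=\begin{cases}-1,&p\mid n,\\1/(p-1),&p\nmid n.\end{cases}$$
By Lemma \ref{lem:fourier}, the periodic function $k\mapsto\alpha(b+kq)$ has mean zero for $b\in U_q$. So the series
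$$F(b)=\sum_{k\geq0}\frac{\alpha(b+kq)}{(b+kq)^{1/2}}$$
converges. By analytic continuation, $\widetilde F(\chi)=L(\psi\chi,1/2)\sum_g\lambda_g\psi\chi(g)g^{-1/2}$, which proves (1). The partition of unity gives
\begin{equation}\label{eq:split}
F(b)=\frac{\alpha(b)}{b^{1/2}}+O\Big(\frac{|\alpha(b+q)|}{(b+q)^{1/2}}\Big)+E(b),\qquad E(b)=q^{-1/2}\sum_ay_a\sum_NH_{a,N}(b,b/q).
\end{equation}

(2): By Lemma \ref{lem:poisson}, the terms $N>q^4$ contribute $O(q^{-1/2})$ to $E(b)$. We divide the other $N$ among $O(1)$ intervals $[N_0,N_0D]$ and apply Proposition \ref{prop:second} to each. Since $\sum_ay_a^2\varphi(a)\leq1/G$, the bound \eqref{eq:G} yields
$$\|E\|_2^2\ll\frac{\log q}{\log D}+D^7q^\eps\big(q^{-\eta/2}+q^{-1/6}\big)\ll1.$$

For the first two terms of \eqref{eq:split} it suffices to show that $\sum_n|\alpha(n)|^2n^{-\sigma}\ll1$, where $\sigma=1+1/\log q$. Choose an integer $n\geq 1$ coprime to $\ell$ at random, with probability proportional to $n^{-\sigma}$. The variables $Y_p$ with $p\nmid\ell$ are then independent, and
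$$\mathbb E\,Y_p=m_p:=\frac{1-p^{1-\sigma}}{p-1},\qquad\mathbb E\,Y_p^2\leq\frac1{p-1}.$$
Here $0\leq m_p\leq\log p/((p-1)\log q)$, so $\sum_{p\leq q^3}m_p\ll1$. Expanding the square and sorting pairs $(a_1,a_2)$ by their greatest common divisor, we find
$$\mathbb E\Big(\sum_aY_a\Big)^2\leq G\prod_{p\leq D}(1+2m_p)\ll G.$$
The total mass is $\sum_{(n,\ell)=1}n^{-\sigma}=\zeta(\sigma)\frac{\varphi(\ell)}\ell\prod_{p\mid\ell}(1+m_p)\ll\frac{\varphi(\ell)}\ell\log q\ll G$. Hence $\sum_n|\alpha(n)|^2n^{-\sigma}\ll1$.

(3): Let $(n,q\ell)=1$, and let $\Sigma(n)$ be the sum of $Y_a(n)$ over all squarefree $a\leq D$ coprime to $\ell$. The inadmissible $a$ in this sum divide $q$, so they contribute at most $q/\varphi(q)\ll\log\log q$. We have $\Sigma(1)=G$. If $n>1$, fix a prime $p\mid n$. For $p\nmid a$ the terms $a$ and $ap$ cancel, unless $a>D/p$. Since $|Y_a(n)|=1/\varphi(a/(a,n))$, we get
$$|\Sigma(n)|\leq\sum_{g\mid n}\ \sum_{D/(pg)<k\leq D/g}\frac1{\varphi(k)}\ll\sigma_0(n)\log n\ll n^{1/2}.$$
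By \eqref{eq:G}, the first two terms of \eqref{eq:split} add up to $\mathbf 1(b)+O((\log\log q)^2/\log q)$.

To bound $E(b)$ we apply Lemma \ref{lem:poisson} and sum over the factor $(a,q)$ of $a$:
$$E(b)\ll D^2q^{-\eta/4}+\frac q{\varphi(q)G}\,\Theta,\qquad\Theta=\Big(\frac tq\Big)^{1/2}\sum_{a'}\frac{(a')^{1/2}}{\varphi(a')|j(b,a')|^{1/2}}.$$
Here $a'$ runs over the distinct values of $a/(a,q)$ for admissible $a\leq D$. It remains to show that $\Theta\ll1$. We have $\sum_{a'\leq D}(a')^{1/2}/\varphi(a')\ll D^{1/2}$. This settles the case $t\leq2D^2$, and in general it deals with the terms for which $|j(b,a')|\geq D$.

Suppose that $t>2D^2$, and that $j_i=j(b,a_i')$ satisfies $|j_i|<D$ for $i=1,2$. The congruences $j_ib\equiv Aa_i'\bmod t$ imply $j_1a_2'\equiv j_2a_1'\bmod t$, and hence $j_1a_2'=j_2a_1'$. As $(j_i,a_i')=1$, this forces $a_1'=a_2'$. So at most one term is left, and it is $O(1)$.
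\end{proof}

\section{Applications to wide moments and non-vanishing}
\subsection{Wide moments}
Both asymptotic expansions follow from the next lemma. We define $R_K$ by the equality in \eqref{eq:main}.

\begin{lemma}\label{lem:expand}
Let $m\geq3$ and $1\leq K\leq m-2$. Suppose that $q^{-1/2}\leq\Delta\leq1$ and $\|H_{\psi_i}\|\ll\Delta q^{1/2}$ for all $i$. Then
$$R_K\ll_m\Delta^K\sum_{b\leq\Delta^{-2}}b^{(K-m)/2}+\sum_{i=1}^m\|E_{\psi_i}\|_m^m.$$
\end{lemma}
\begin{proof}
By \eqref{eq:fourier} and \eqref{eq:F} we have $\M=\sum_{b\in U_q}\chi(b)\prod_iF_{\psi_i}(b)$. The terms $b>\Delta^{-2}$ contribute
$$\ll\sum_{b>\Delta^{-2}}b^{-m/2}+\sum_i\|E_{\psi_i}\|_m^m\ll\Delta^{m-2}+\sum_i\|E_{\psi_i}\|_m^m.$$
For $b\leq\Delta^{-2}$ put $z=(b/q)^{1/2}$ and $y=\Delta b^{1/2}$, so that $z\leq y\leq1$. We have $b^{1/2}F_{\psi_i}(b)=\psi_i(b)+zH_{\psi_i}(b,z^2)$. By the hypothesis and \eqref{eq:deriv}, the term of degree $k$ in the Taylor expansion of this function of $z$ is $O(y^k)$. Likewise the remainder after the terms of degree less than $K$ is $O(y^K)$. Multiplying these expansions gives
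$$\prod_{i=1}^mF_{\psi_i}(b)=\sum_{k=0}^{K-1}\gamma_k(b)b^{(k-m)/2}q^{-k/2}+O\big(\Delta^Kb^{(K-m)/2}\big).$$
We multiply by $\chi(b)$ and sum over $b\leq\Delta^{-2}$, noting that $\Delta^{-2}\leq q$. For all $n$ coprime to $q$ we have $\gamma_k(n)q^{-k/2}\ll\Delta^k$. So completing the $k$-th sum to $C_kq^{-k/2}$ costs $\ll\Delta^k\sum_{n>\Delta^{-2}}n^{(k-m)/2}\ll\Delta^{m-2}\leq\Delta^K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:pointwise} we may take $\Delta=\delta$ in Lemma \ref{lem:expand}. Theorem \ref{thm:moments}(2) gives
$$\|E_{\psi_i}\|_m^m\leq\|E_{\psi_i}\|_\infty^{m-3}\|E_{\psi_i}\|_3^3\ll\delta^{m-2},$$
and \eqref{eq:main} follows.

For the converse we use the phenomenon responsible for the secondary main term in \cite{GY}. Let $p\nmid u$ be a prime tending to infinity, and put $q=pu$. As $1+q$ has order $p$ modulo $p^2$, there is a character $\xi$ modulo $p^2$ with $\xi(1+kq)=e(k/p)$ for all $k$. Take $\psi_1=\dots=\psi_K=\xi$, and let the other twists be trivial modulo $1$. Then $\delta=u^{-1/2}$ and
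$$H_\xi(1,x)=\sum_{k\geq1}\frac{e(k/p)}{(k+x)^{1/2}}=\frac{1+i}2p^{1/2}+O(1),$$
by \eqref{eq:deriv} and the classical behaviour of the periodic zeta function near $0$ (see \cite[Proposition 2.1]{No}). Put $\omega=(1+i)\delta/2$.

We now average over $\chi\in X_q$. The mean of $\M$ is $\prod_iF_{\psi_i}(1)$, which tends to $(1+\omega)^K$. For $0\leq k<K$, the mean of $C_kq^{-k/2}$ is
$$q^{-k/2}\sum_{n\equiv1\bmod q}\gamma_k(n)n^{(k-m)/2}=q^{-k/2}\gamma_k(1)+O(q^{-3/2}),$$
which tends to $\binom Kk\omega^k$ by \eqref{eq:deriv}. So the mean of $R_K$ tends to $\omega^K$. Since $|\omega|>\delta/2$, for every large $p$ some $\chi$ satisfies $|R_K|\geq(\delta/2)^K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coprime}]
By Proposition \ref{prop:pointwise} we may take $\Delta=\kappa$ in Lemma \ref{lem:expand}. For $m\geq4$, Theorem \ref{thm:moments}(3) gives $\|E_{\psi_i}\|_m^m\ll\kappa^{m-4}\|E_{\psi_i}\|_4^4\ll\kappa^{m-2}$. For $m=3$ we use the bound for the third moment stated there.
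\end{proof}

\begin{remark}\label{rem:primitive}
Let $q$ be prime and let $\chi_0\in X_q$ be principal. Restricting the sum in \eqref{eq:M} to $\wide^*(q,m;\chi)$ amounts to subtracting from each $F_{\psi_i}$ the constant $L(\psi_i\chi_0,1/2)/\varphi(q)$. This constant is $\ll(\ell^*)^{1/4+\eps}/q$ by the convexity bound. If $\ell^*\leq q^2$, then $\|F_{\psi_i}\|_2\ll q^\eps$ by Theorem \ref{thm:moments}(1), so $\M$ changes by $O(\delta q^{-1/2+\eps})$. Thus \eqref{eq:main} with $K=1$ also holds for primitive characters, which is the setting of \cite[Corollary 4.1]{No}.
\end{remark}

\subsection{Non-vanishing}
The following inequality takes the place of the subconvexity bound and of the second wide moment used in \cite{No}.

\begin{lemma}\label{lem:young}
Let $m\geq3$ and $F_1,\dots,F_m:U_q\to\CC$. Let $\rho$ be the proportion of $(\chi_i)_i\in\wide(q,m;\chi)$ with $\prod_i\widetilde F_i(\chi_i)\neq0$. Then
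$$\Big|\sum_{b\in U_q}\chi(b)\prod_{i=1}^mF_i(b)\Big|\leq\rho^{(m-2)/(2m-2)}\prod_{i=1}^m\|F_i\|_2.$$
\end{lemma}
\begin{proof}
Put $\nu=2(m-1)/m$, and give $X_q$ the uniform probability measure. By \eqref{eq:fourier} and H\"older's inequality, the left-hand side is at most
$$\rho^{1-1/\nu}\Big(\big(|\widetilde F_1|^\nu*\dots*|\widetilde F_m|^\nu\big)(\chi)\Big)^{1/\nu}.$$
By Young's inequality, a convolution of $m$ functions is bounded by the product of their $L^{m/(m-1)}$-norms. Since $\nu m/(m-1)=2$, Parseval's identity shows that this norm of $|\widetilde F_i|^\nu$ equals $\|F_i\|_2^\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Euler factors do not vanish at $s=1/2$. So we may replace each $\psi_i$ by its reduced part, after translating $\chi_i$ and $\chi$ by fixed elements of $X_q$. The reduced parts satisfy $r\leq\lcm(q,\ell_i)/q\leq q^{2-\eta}$. For prime $q$, the primitivity of $\chi_i$ becomes the omission of one character.

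Let $F_i$ be the function attached to $\psi_i$ by Proposition \ref{prop:mollified}, so that $\|F_i\|_2\leq C=C(\eta)$. If a character is to be omitted, we change the value of $\widetilde F_i$ there to $0$. This does not increase $\|F_i\|_2$, and it changes each $F_i(b)$ by at most $C\varphi(q)^{-1/2}$. In either case $\|F_i-\mathbf 1\|_3^3\leq(C+1)^2\|F_i-\mathbf 1\|_\infty\to0$. Hence for $q\geq q_0(\eta)$ and all $m\geq3$,
$$\|F_i-\mathbf 1\|_m\leq\|F_i-\mathbf 1\|_3\leq1/4.$$
Separating the term $b=1$ and applying H\"older's inequality to the others, we get
$$\Big|\sum_{b\in U_q}\chi(b)\prod_{i=1}^mF_i(b)\Big|\geq(3/4)^m-(1/4)^m\geq2^{-m}.$$
As $(m-2)/(2m-2)\geq1/4$, Lemma \ref{lem:young} gives $\rho\geq(2C)^{-4m}$. By Proposition \ref{prop:mollified}(1), all $m$ central values are non-zero at every tuple counted by $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
The Euler product gives $|L(\chi\psi_1\cdots\psi_m,m/2)|\geq1/\zeta(3/2)$, so $|\M|\gg1$ by Theorem \ref{thm:coprime}. By Theorem \ref{thm:moments}(1) we have $\|F_{\psi_i}\|_2^2\ll q^\eps(1+(\ell^*)^{1/2}/q)$. The bound for $\mathcal N$ now follows from Lemma \ref{lem:young} with $F_i=F_{\psi_i}$.

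For prime $q$ we first subtract the constants of Remark \ref{rem:primitive}, which does not increase $\|F_i\|_2$. These constants have $m$-norm $\ll(\ell^*)^{1/4+\eps}q^{1/m-1}=o(1)$, because $\vartheta_m/4<1-1/m$. Also $\|F_{\psi_i}\|_m\ll1$ by Theorem \ref{thm:moments}(3). By H\"older's inequality the moment changes by $o(1)$, and the same argument bounds $\mathcal N^*$.
\end{proof}

\end{document}
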